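\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathfrak k}
\newcommand{\lag}{\mathfrak l}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}
\newcommand{\R}{\mathbb R}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Hamiltonian boundary conditions for local Poisson brackets.\\ The complete obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine which regular local Poisson brackets in one space dimension can be confined to an interval. The class includes every nondegenerate analytic Hamiltonian operator near generic jets. The kernel of such an operator is a finite-dimensional Lie algebra with an invariant metric. It is shown that if some local condition at a noncharacteristic boundary keeps the Peierls bracket antisymmetric, then this algebra has a Lagrangian subalgebra. Conversely, Lagrangian subalgebras give boundary conditions under which the Jacobi identity holds exactly and every strongly elliptic Hamiltonian of sufficiently high order generates a locally well-posed Poisson flow. The obstruction consists of one integer and a list of compact simple Lie algebras with their levels. In particular, neither structure of the Korteweg--de Vries equation admits a Hamiltonian boundary.
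\end{abstract}

\section{Introduction}

A Hamiltonian differential operator defines a Poisson bracket only up to surface integrals. On a bounded domain one can restrict the fields and the functionals \cite{RT,BH}, or add surface terms to the bracket \cite{LMMR,S1,Be}. Soloviev \cite{S2} developed a variational calculus for the second approach and found that it does not accommodate every operator. For the second structure of the Korteweg--de Vries (KdV) equation a boundary term survives in the Jacobi identity, so that special boundary conditions would be needed. He also left open the solvability of the Hamiltonian equations. Further difficulties of both approaches are reviewed in \cite{Ko}. The underlying question is which local Poisson brackets support a Hamiltonian dynamics on a domain with boundary.

We answer this question in one space dimension, for regular operators of any order with any number of components. To each operator we attach a compact metric Lie algebra, its {\it anomaly}. If the anomaly is nonzero, then no local boundary condition is Hamiltonian for any Hamiltonian for which the boundary is noncharacteristic. The condition may be nonlinear and may contain any number of space and time derivatives. The proof uses only observables that vanish to infinite order at the boundary, so surface terms in the bracket cannot change the conclusion. If the anomaly is zero, we give explicit boundary conditions, verify the Jacobi identity, and solve the nonlinear equations in $C^\infty$ for all strongly elliptic Hamiltonians of sufficiently high order. The flow preserves the Poisson structure. Finally, two brackets can be joined along an interface exactly when their anomalies are isomorphic.

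For constant coefficients, the description of skew-adjoint boundary conditions by Lagrangian subspaces is classical; see \cite{LZM}. The closest nonlinear result we know is due to Cabrera, Gualtieri and Meinrenken \cite{CGM}. They treat the current algebra on an interval and show that Lagrangian subalgebras define weak Poisson structures. Such subalgebras also give topological boundary conditions in Chern--Simons theory \cite{KS,Se}, and a Witt class obstructs boundaries of three-dimensional topological theories \cite{FSV}. The principle that anomalies forbid boundaries is known in quantum field theory \cite{JSY,TW}. Our result is a classical form of that principle together with its converse. Quasilinear Hamiltonian equations with the constant operator $d/dx$ and without boundary were solved in \cite{Mi,Ia}. What is new here is the necessity of a Lagrangian subalgebra for arbitrary local boundary conditions, and the construction of the flow for arbitrary field-dependent regular operators.

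Our notation is close to that of \cite{S2}. The total derivative is $D$, the Euler operator is $E$, and a prime denotes the Fr\'echet derivative. We write $\ip{\xi}{v}=\int_0^1\xi\cdot v\,dx$. The norm of the Sobolev space $H^s$ is $\|\cdot\|_s$, and $\|\cdot\|_{-s}$ is the norm dual to $H^s_0$. A function {\it vanishes to order $j$} at $x_0$ if it is $O(|x-x_0|^j)$, and is {\it flat} there if this holds for all $j$. The letter $c$ denotes integers which depend only on the given operator and may grow from line to line.

Sections 2--4 introduce regular operators, their Lie algebras and the anomaly. In Section 5 we define Hamiltonian boundary conditions and state the main theorem. Its necessity part is proved in Section 6. Sections 7 and 8 prove sufficiency by constructing first the Poisson structure and then the flow. Section 9 contains examples.

\section{Regular operators}

A {\it field} is a smooth map $u:[0,1]\to\R^m$ whose jets of some fixed order lie in a given open set $\cal O$. We work in one connected component of the space of fields. A {\it differential function} is a smooth function of $x$ and finitely many derivatives of $u$, defined over $\cal O$. We use formal pseudodifferential operators $A=\sum_{j\le p}a_jD^j$ with $m\times m$ matrix coefficients, and write $A=A_++A_-$, where $A_+$ is the differential part.

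A differential operator $I$ is called {\it regular} if
\begin{equation}\label{reg}
I=U\,{\rm diag}(D^{n_1},\dots,D^{n_m})\,W,\qquad n_i\in\mathbb Z .
\end{equation}
Here $U$ and $W$ are formal pseudodifferential operators of order zero, their coefficients are differential functions, and their leading coefficients are invertible.

Operators with invertible leading coefficient are regular, and so are their direct sums. More generally, let $I$ have analytic coefficients and be nondegenerate, that is, have nonzero Dieudonn\'e determinant. Gaussian elimination, with an entry of highest order as the pivot at each step, gives (\ref{reg}) wherever the leading coefficients of the $m$ pivots are defined and nonzero. So $I$ is regular on a dense open set of jets.

A regular operator has a formal inverse. The following consequences of this will be used repeatedly.

\medskip\noindent
{\bf Statement 2.1} {\it Let $M$ be a differential operator on $[0,1]$ with a formal pseudodifferential inverse.

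{\rm (a)} For large $p$ there are differential operators $A,\tilde A$ of order at most $p+\ord M^{-1}$ such that $AM$ and $M\tilde A$ equal $D^p$ plus terms of lower order.

{\rm (b)} $M$ has a right inverse on smooth functions and a finite-dimensional kernel. If $M$ and $M^{-1}$ depend smoothly on parameters, so does the right inverse, and the kernels form a smooth vector bundle.

{\rm (c)} A nonzero element of $\ker M$ cannot vanish to order $c$. If $M\eta$ vanishes at a point to order $j$, where $2c\le j\le\infty$, then $\eta-a$ vanishes there to order $j-c$ for some $a\in\ker M$.

{\rm (d)} If $K$ is a differential operator and $\ord KM^{-1}\le0$, then $\|K\eta\|_s\le C_s(\|M\eta\|_s+\|\eta\|_c)$ for every integer $s\ge0$.}

\medskip\noindent
{\it Proof.} Put $A=(D^pM^{-1})_+$. Then $AM=D^p-(D^pM^{-1})_-M$, and the last term has order less than $\ord M$. The operator $\tilde A$ is obtained in the same way. This proves (a). The same division applied to $D^jK$, $j\le s$, proves (d).

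Solving the Cauchy problem for $M\tilde A$ gives a right inverse $G$ of $M$. The kernel of $M$ is the image of the projection $1-GM$, which acts on the finite-dimensional space $\ker AM$. A smooth family of projections has constant rank, and (b) follows.

The first assertion of (c) follows from (a). For the second, let $a$ solve $AMa=0$ with the Cauchy data of $\eta$. Then $\eta-a$ and $Ma$ vanish to order $j-c$. The operator $A$ is also formally invertible and annihilates $Ma$, so $Ma=0$ by the first assertion. \hfill$\Box$

\section{The Lie algebra of a Hamiltonian operator}

From now on $I$ is a regular {\it Hamiltonian operator}. This means that $I^*=-I$ and that, at every field,
\begin{equation}\label{jac}
\ip{\xi}{I'(I\zeta)\eta}+{\rm c.p.}=0
\end{equation}
for all functions $\xi,\eta,\zeta$ with compact support in $(0,1)$. Here c.p.\ stands for cyclic permutations of $\xi,\eta,\zeta$. This is the usual form of the Jacobi identity \cite{Ol,Do}.

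Define bidifferential operators $B$ and $\Gamma$ by
\begin{equation}\label{BG}
\xi\cdot I\eta+\eta\cdot I\xi=DB(\xi,\eta),\qquad
\ip{w}{\Gamma(\xi,\eta)}=\ip{\xi}{I'(w)\eta},
\end{equation}
where $w$ has compact support. The second formula remains valid whenever $w$ vanishes to order $c$ at both ends. The operator $B$ is symmetric and $\Gamma$ is antisymmetric. Their derivatives with respect to the field in the direction $w$ are denoted by $B'_w$ and $\Gamma'_w$. We have
\begin{align}
&I\,\Gamma(\xi,\eta)=I'(I\eta)\xi-I'(I\xi)\eta,\label{j1}\\
&\Gamma(\Gamma(\xi,\eta),\zeta)+\Gamma'_{I\zeta}(\xi,\eta)+{\rm c.p.}=0.\label{j2}
\end{align}
Indeed, (\ref{j1}) is (\ref{jac}) with all derivatives moved off $\zeta$. To obtain (\ref{j2}), write (\ref{jac}) as $\ip{I\zeta}{\Gamma(\xi,\eta)}+{\rm c.p.}=0$, differentiate with respect to the field, and use the symmetry of $I''$. Both identities are local, so they hold for arbitrary smooth functions.

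The algebra in the next Statement is the isotropy Lie algebra familiar from Poisson geometry. We include the proof for completeness. A {\it metric Lie algebra} is a real finite-dimensional Lie algebra with an invariant nondegenerate symmetric form.

\medskip\noindent
{\bf Statement 3.1} {\it At each field, $\kk=\ker I$ is a metric Lie algebra with the bracket $[a,b]=\Gamma(a,b)$ and the form $B$. Along a path of fields with $u_t=I\xi$ the equation
\begin{equation}\label{tr}
a_t=\Gamma(\xi,a)
\end{equation}
transports the kernels by isometric isomorphisms. So, up to isomorphism, $\kk$ does not depend on the field.}

\medskip\noindent
{\it Proof.} By (\ref{j1}) and (\ref{j2}) the kernel is a Lie algebra. By (\ref{BG}) the function $B(a,b)$ is constant in $x$ for $a,b\in\kk$. Suppose $a$ is orthogonal to $\kk$. Given $w$ with compact support, solve $I\eta=w$. At each end $\eta$ has the Taylor series of an element of $\kk$. Hence $\ip{a}{w}=B(a,\eta)|_0^1=0$, and $a=0$.

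Let $a(t)$ be a smooth section of the bundle of kernels along the path. By (\ref{j1}), $a_t-\Gamma(\xi,a)$ is again such a section, so (\ref{tr}) is a linear ordinary differential equation in this bundle. It preserves the bracket by (\ref{j2}) applied to $\xi,a,b$. The derivative of $B(a,b)$ along it is
\[
\Phi=B'_{I\xi}(a,b)+B(\Gamma(\xi,a),b)+B(a,\Gamma(\xi,b)).
\]
By (\ref{BG}) and (\ref{j1}), $D\Phi=0$ for every function $\xi$. Since $\Phi$ is a linear differential expression in $\xi$, it vanishes. So the transport is isometric. Taking $\xi\in\kk$ in $\Phi=0$ shows that $B$ is invariant. Finally, every smooth path of fields has the form $u_t=I\xi$ by Statement 2.1(b). \hfill$\Box$

\section{Reductions and the anomaly}

A subspace $\pp$ of a metric Lie algebra $\kk$ is {\it coisotropic} if $\pp^\perp\subset\pp$, and {\it Lagrangian} if $\pp^\perp=\pp$. We write $\bar\kk$ for $\kk$ with the opposite metric.

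If $\pp$ is a coisotropic subalgebra, then $\pp^\perp$ is an ideal of $\pp$, and the metric Lie algebra $\pp/\pp^\perp$ is called a {\it reduction} of $\kk$. If $\pp$ is minimal, the reduction has no proper coisotropic subalgebra, and we call it a {\it core} of $\kk$. The term comes from \cite{DGNO}, where the reduction is made by isotropic ideals.

\medskip\noindent
{\bf Theorem 4.1} {\it {\rm (a)} The core is unique up to isometric isomorphism. The algebra $\bar\kk_1\oplus\kk_2$ has a Lagrangian subalgebra if and only if $\kk_1$ and $\kk_2$ have isomorphic cores.

{\rm (b)} The cores are exactly the orthogonal sums of an abelian algebra with a definite metric and of compact simple metric algebras, no two of which have the form $\mathfrak g,\bar{\mathfrak g}$.}

\medskip\noindent
{\it Proof.} (a) An algebra has a Lagrangian subalgebra if and only if any given reduction of it has one. In one direction we send $\lag$ to $(\lag\cap\pp+\pp^\perp)/\pp^\perp$, and in the other we take the preimage in $\pp$. So we may replace $\kk_1,\kk_2$ by any of their cores $\cc_1,\cc_2$.

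Let $\lag\subset\bar\cc_1\oplus\cc_2$ be a Lagrangian subalgebra. Its projection to $\cc_i$ is a subalgebra with orthogonal complement $\lag\cap\cc_i$. It is therefore coisotropic, and so equals $\cc_i$. Thus $\lag$ is the graph of an isometric isomorphism. Conversely, any such graph is a Lagrangian subalgebra. Uniqueness follows by taking the diagonal in $\bar\kk\oplus\kk$.

(b) If $\mathfrak i$ is an ideal of a core $\cc$, then $\mathfrak i+\mathfrak i^\perp$ is a coisotropic subalgebra and equals $\cc$. So $\cc$ is an orthogonal sum of simple and one-dimensional ideals. A noncompact simple algebra has a proper parabolic subalgebra. This is coisotropic, because the metric is a nonzero multiple of the Killing form on each simple ideal of the complexification. Hence all simple summands are compact, and their metrics are definite. The orthogonal complement of a null line in the centre would be a proper coisotropic subalgebra. So would the diagonal of a pair $\mathfrak g\oplus\bar{\mathfrak g}$ together with the other summands. Thus $\cc$ has the stated form.

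Conversely, let $\cc=\cc_+\oplus\bar\cc_-$, where $\cc_\pm$ are positive definite and have no common simple or one-dimensional summand. Write its core in the same way as $\mathfrak d=\mathfrak d_+\oplus\bar{\mathfrak d}_-$. By (a), $\bar{\mathfrak d}\oplus\cc$ has a Lagrangian subalgebra. It is the graph of an isometric isomorphism $\cc_+\oplus\mathfrak d_-\to\cc_-\oplus\mathfrak d_+$. Comparing the summands gives $\mathfrak d_\pm\cong\cc_\pm$. \hfill$\Box$

\medskip
The core of $\ker I$ will be called the {\it anomaly} of $I$. It is specified by one integer, the signed dimension of its centre, and by a list of compact simple algebras with nonzero multiples of their Killing forms (the levels). It can be computed at a single field by solving a linear ordinary differential equation.

\section{Hamiltonian boundary conditions}

Let $h$ be a differential function, which may also depend on $t$. Consider the equation
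\begin{equation}\label{eq}
u_t=X=I\xi,\qquad \xi=E(h)+g .
\end{equation}
Here $g(x,t)$ is a {\it source}, that is, a smooth function flat at $x=0$ and $x=1$. It corresponds to adding the observable $\ip{g}{u}$ to the Hamiltonian. {\it Local boundary conditions} consist of finitely many equations at each end. Each equation is a smooth relation among $t$ and finitely many derivatives $\partial_t^iD^ju$ at that end.

Along a solution put $L=E(h)'$, $P=\partial_t-X'$ and $Q=-P^*$. Since $L^*=L$,
\begin{equation}\label{PQ}
Pv=v_t-ILv-I'(v)\xi,\qquad Q\eta=\eta_t-LI\eta-\Gamma(\xi,\eta).
\end{equation}
Identity (\ref{j1}) gives
\begin{equation}\label{int}
PI=IQ .
\end{equation}

The end $x=0$ is {\it noncharacteristic} if $P$ has near it a formal inverse $\sum_{j\le p}A_jD^j$, where the $A_j$ are differential operators in $t$ with smooth coefficients. This holds whenever $X'$ has a formal inverse of negative order, since then $P^{-1}=-\sum_{j\ge0}(X'^{-1}\partial_t)^jX'^{-1}$. Some such assumption is needed to exclude cases like $h=0$.

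A {\it response} to a source $f$ is a smooth solution of $Pv=If$ satisfying the linearized boundary conditions. On a time interval $[t_0,t_1]$ a function is {\it retarded} if it vanishes near $t_0$, and {\it advanced} if it vanishes near $t_1$.

\medskip\noindent
{\bf Definition 5.1} Let $u$ be a smooth solution of the boundary value problem with $g=0$ on a time interval $T$. The boundary conditions are {\it Hamiltonian along $u$} if the following holds on every $[t_0,t_1]\subset T$.

(a) For every retarded source $g$ there is a smooth family of solutions $u^\lambda$ with sources $\lambda g$, defined for small $\lambda$. It satisfies $u^0=u$, and $u^\lambda=u$ until $g$ is switched on.

(b) Every advanced source $f$ has a smooth family of responses along $u^\lambda$, defined for small $\lambda$, which vanish after $f$ is switched off.

(c) Along each $u^\lambda$, if $v_1$ is a retarded response to $f_1$ and $v_2$ is an advanced response to $f_2$, then
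\begin{equation}\label{rec}
\int\ip{f_2}{v_1}\,dt=\int\ip{f_1}{v_2}\,dt .
\end{equation}

\medskip
Conditions (a) and (b) ask for solvability in both directions of time. Condition (c) is the reciprocity relation of Peierls \cite{Pe}. In a Hamiltonian theory, an impulse generated by $G$ at time $s$ changes $F(t)$ at the rate $\{F(t),G(s)\}$, and (\ref{rec}) expresses the antisymmetry of this bracket. No formula for the bracket at the boundary is assumed.

A density $h$ is {\it strongly elliptic of order $k$} if it contains derivatives of $u$ up to order $k$ and its Hessian in $D^ku$ is positive definite.

\medskip\noindent
{\bf Theorem 5.2} {\it For a regular Hamiltonian operator $I$ the following are equivalent.

{\rm (i)} For some $h$ there are local boundary conditions that are Hamiltonian along some solution for which $x=0$ is noncharacteristic.

{\rm (ii)} The algebra $\ker I$ has a Lagrangian subalgebra.

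{\rm (iii)} The anomaly of $I$ is zero.

{\rm (iv)} There is $k_0$ such that every strongly elliptic $h$ of order $k\ge k_0$ admits local boundary conditions with the following properties. Compatible smooth initial data determine a unique smooth solution for small positive and negative times, and it depends smoothly on parameters. Such data exist if $h$ does not depend on $t$. Along every solution the boundary is noncharacteristic and the conditions are Hamiltonian.}

\medskip\noindent
{\it Proof.} The equivalence of (ii) and (iii) is Theorem 4.1(a) with $\kk_1=0$, and (iv) clearly implies (i). We prove that (i) implies (ii) in Section 6, and that (ii) implies (iv) in Sections 7 and 8. The conditions in (iv) are given by formula (\ref{bc}). \hfill$\Box$

\medskip\noindent
{\bf Theorem 5.3} {\it Let two regular Hamiltonian operators be given on the two halves of a circle. They can be joined by local conditions at the two common points, in the sense of {\rm (i)} or of {\rm (iv)}, if and only if their anomalies are isomorphic.}

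\medskip\noindent
{\it Proof.} Fold the circle onto an interval. Junction conditions are boundary conditions for the direct sum of one operator and the reflection of the other. Reflection preserves $\Gamma$ and changes the sign of $B$, so the kernel of the sum is $\bar\kk_1\oplus\kk_2$. Now apply Theorems 5.2 and 4.1(a). \hfill$\Box$

\section{Proof of necessity}

Assume (i). We shall show that the elements of the kernel whose flux through $x=0$ is a total time derivative form a Lagrangian subalgebra.

Along $u$, retarded responses exist by differentiating the family in Definition 5.1(a), and advanced ones exist by (b). Both are then unique by (\ref{rec}). By Statement 3.1 and (\ref{PQ}) we can identify $\kk$ with the space of functions $a(x,t)$ such that $Ia=0$ and $Qa=0$.

If $\eta$ or $v$ vanishes near $x=1$, integration by parts gives
\begin{equation}\label{green}
\ip{\eta}{Pv}+\ip{Q\eta}{v}=\frac{d}{dt}\ip{\eta}{v}+\gamma(\eta,v),
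\end{equation}
where the {\it flux} $\gamma$ is bilinear in finitely many $x$-derivatives of $\eta$ and $v$ at $x=0$.

In this section Taylor series and flatness refer to $x=0$. Let $\cal B$ be the space of formal series $v=\sum v_j(t)x^j$ that satisfy $Pv=0$ and the linearized boundary conditions at $x=0$. It contains the Taylor series of every response. For an open time interval $S$, let ${\cal B}(S)$ consist of the elements with compact support in $S$.

\medskip\noindent
{\bf Statement 6.1} {\it After replacing $T$ by a smaller compact interval, there is a subspace $\lag\subset\kk$ with the following properties.

{\rm (a)} For every open interval $S\subset T$, we have $a\in\lag$ if and only if $\int\gamma(a,v)\,dt=0$ for all $v\in{\cal B}(S)$.

{\rm (b)} For $a\in\lag$ there is a linear differential expression $\omega_a(v)$ in the values at $x=0$ such that $\gamma(a,v)=\frac{d}{dt}\omega_a(v)$ for all advanced $v\in\cal B$.}

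\medskip\noindent
{\it Proof.} Since the end is noncharacteristic, the division in Statement 2.1(a) gives a formally invertible differential operator $A$ such that $AP$ is $D^p$ plus terms of lower order in $x$. The solutions of $APv=0$ are parametrized by $v_0,\dots,v_{p-1}$, and their other coefficients are differential expressions in these. The same argument for $A$ shows that such a series satisfies $Pv=0$ as soon as finitely many coefficients of $Pv$ vanish. So $\cal B$ is the solution space of a finite linear system of ordinary differential equations in $t$.

Diagonalize this system by row and column operations, using the Euclidean algorithm. Before each of the finitely many steps, shrink $T$ so that every entry is zero or has a nowhere vanishing leading coefficient. After an invertible differential change of unknowns, each unknown either is free or obeys its own monic scalar equation. Unknowns of the second kind vanish identically if $v$ vanishes on an open interval.

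Let $y$ be the vector of free unknowns. For such $v$, integration by parts gives
\[
\gamma(a,v)=\alpha_a(t)\cdot y+\frac{d}{dt}\omega_a(v),
\]
with $\alpha_a$ linear in $a$. Put $\lag(S)=\{a:\alpha_a=0\hbox{ on }S\}$. This space can only grow when $S$ shrinks. Choose $S$ for which its dimension is largest, put $\lag=\lag(S)$, and replace $T$ by a compact subinterval of $S$. \hfill$\Box$

\medskip
Fix a function $\chi(x)$ equal to 1 near $x=0$ and to 0 near $x=1$. A {\it pulse in $S$ with charge $b\in\kk$} is a smooth function $\eta$ with the following properties. It vanishes near $x=1$. It equals 0 before, and $\chi b$ after, some compact subinterval of $S$. The function $Q\eta$ is flat, and $I\eta$ satisfies the linearized boundary conditions.

By (\ref{int}), $I\eta$ is then the retarded response to $Q\eta$, and $I(\eta-\chi b)$ is the advanced response to $Q(\eta-\chi b)$. These two responses have the same Taylor series, which belongs to ${\cal B}(S)$.

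\medskip\noindent
{\bf Statement 6.2} {\it Every element of ${\cal B}(S)$ arises in this way from a pulse. The charges of the pulses in $S$ fill $\lag^\perp$.}

\medskip\noindent
{\it Proof.} By Borel's lemma, extend $v\in{\cal B}(S)$ to a smooth function with compact time support in $S$. Apply a right inverse of $I$ at each time to get $\eta_0$ with $I\eta_0=v$. Then $IQ\eta_0=Pv$ is flat. By Statement 2.1(c), $Q\eta_0$ has the Taylor series of $\sum e_i(t)a_i$, where the $a_i$ form a basis of $\kk$. The required pulse is
\[
\eta=\chi\Bigl(\eta_0-\sum a_i\int_{t_0}^te_i\,dt\Bigr).
\]

For any pulse and any $a\in\kk$ we have $\ip{a}{IQ\eta}=0$ and $\ip{a}{I\eta}=-B(a,\eta)|_{x=0}$. So (\ref{green}) gives $\gamma(a,I\eta)=\frac{d}{dt}B(a,\eta)|_{x=0}$, and
\[
\int\gamma(a,I\eta)\,dt=B(a,b).
\]
By Statement 6.1(a), the space of charges has orthogonal complement $\lag$. \hfill$\Box$

\medskip\noindent
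{\bf Statement 6.3} {\it Let $\eta$ be retarded and vanish near $x=1$, and let $Q\eta$ be flat. Then $I\eta$ satisfies the linearized boundary conditions if and only if $\int\gamma(\eta,v)\,dt=0$ for all advanced responses $v$. The ``only if'' part also holds along every $u^\lambda$.}

\medskip\noindent
{\it Proof.} Let $v$ be an advanced response to $f$. Since $\ip{\eta}{If}=-\ip{f}{I\eta}$, formula (\ref{green}) gives
\[
\int\gamma(\eta,v)\,dt=\int\ip{Q\eta}{v}\,dt-\int\ip{f}{I\eta}\,dt .
\]
If $I\eta$ satisfies the boundary conditions, it is a retarded response to $Q\eta$, and the right side vanishes by (\ref{rec}). Conversely, suppose the left side always vanishes, and let $w$ be the retarded response to $Q\eta$. Then (\ref{rec}) gives $\int\ip{f}{w-I\eta}\,dt=0$ for all advanced sources $f$, so $I\eta=w$. \hfill$\Box$

\medskip\noindent
{\bf Statement 6.4} {\it The subspace $\lag$ is Lagrangian. Moreover, each $a\in\lag$ is the charge of a pulse $\eta$ in any given $S$ such that}
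\begin{equation}\label{ann}
\int\gamma(\eta,v)\,dt=0\quad\hbox{\it for all advanced }v\in{\cal B}.
\end{equation}

\noindent
{\it Proof.} Let $b\in\lag^\perp$ be the charge of a pulse in $S_1$, and let $S_2$ be a later interval. Each $v\in{\cal B}(S_2)$ is the Taylor series of an advanced response. So $\int\gamma(b,v)\,dt=0$ by Statement 6.3, and $b\in\lag$. Thus $\lag^\perp\subset\lag$.

Now let $a\in\lag$. Take a function $\phi(t)$ that rises from 0 to 1 inside $S$. Let $\theta(x)$ be the step function, and consider formal sums $\sum_{j\ge j_0}z_j(t)D^{-j}\theta$. Here $D^{-j}\theta=\theta x^j/j!$ for $j\ge0$, while negative $j$ give the $\delta$-function and its derivatives. The operators $\sum A_jD^j$ of Section 5 act on these sums without enlarging the support in $t$. Since $Q=-P^*$ is invertible among such operators, we can solve
\[
Q(\theta\eta_0+\nu)=-\phi_t\,\theta a-\phi_t\,\omega_a .
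\]
Here $\eta_0$ is a power series, $\nu$ is concentrated at $x=0$, and the last term is the distribution $v\mapsto\int\phi_t\,\omega_a(v)\,dt$.

By (\ref{green}), $Q(\theta\eta_0)=\theta Q\eta_0-\gamma(\eta_0,\cdot)$. Also, $Q\nu$ annihilates every series with $Pv=0$. Therefore
\[
Q\eta_0=-\phi_ta,\qquad
\int\gamma(\eta_0,v)\,dt=\int\phi_t\,\omega_a(v)\,dt\quad(v\in{\cal B}).
\]
Extend $\eta_0$ to a smooth function with compact time support in $S$, and put $\eta=\chi(\phi a+\eta_0)$. Then $Q\eta$ is flat. For advanced $v\in\cal B$, Statement 6.1(b) gives
\[
\int\gamma(\eta,v)\,dt=\int\frac{d}{dt}\bigl(\phi\,\omega_a(v)\bigr)dt=0 .
\]
By Statement 6.3, $\eta$ is a pulse. Its charge is $a$, so $a\in\lag^\perp$. \hfill$\Box$

\medskip
So far only the linearized problem has been used. The last step uses the interaction of three successive pulses.

\medskip\noindent
{\bf Statement 6.5} {\it The subspace $\lag$ is a subalgebra.}

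\medskip\noindent
{\it Proof.} Let $a,b\in\lag$, and take successive disjoint intervals $S_0,S_1,S_2$. Let $\zeta$ be a pulse in $S_0$ with charge $a$ which satisfies (\ref{ann}). Let $\eta$ be a pulse in $S_1$ with charge $b$, and let $u^\lambda$ be the family of solutions with sources $\lambda Q\eta$. In this proof a dot denotes $\partial/\partial\lambda$ at $\lambda=0$. By uniqueness of responses and (\ref{PQ}),
\[
\dot u=I\eta,\qquad \dot\xi=LI\eta+Q\eta=\eta_t+\Gamma(\eta,\xi).
\]

Let $a^\lambda$ be the kernel element transported along $u^\lambda$ which equals $a$ before $S_1$. We claim that
\begin{equation}\label{adot}
\dot a=\Gamma(\eta,a).
\end{equation}
Put $e=\dot a-\Gamma(\eta,a)$. Differentiating $Ia^\lambda=0$ and using (\ref{j1}) gives $Ie=0$. Differentiating (\ref{tr}) gives
\begin{align*}
e_t-\Gamma(\xi,e)={}&\Gamma'_{I\eta}(\xi,a)+\Gamma'_{I\xi}(a,\eta)\\
&+\Gamma(\Gamma(\eta,\xi),a)+\Gamma(\Gamma(\xi,a),\eta)+\Gamma(\Gamma(a,\eta),\xi),
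\end{align*}
and the right side is zero by (\ref{j2}). Since $e$ vanishes before $S_1$, the claim follows.

Put $\zeta^\lambda=\zeta+\chi(a^\lambda-a)$. Before $S_1$ neither this function nor the background depends on $\lambda$, and after $S_0$ the function equals $\chi a^\lambda$. So it is a pulse along $u^\lambda$.

Take any element of ${\cal B}(S_2)$ and represent it by an advanced response $v$ to a source $f$. Let $v^\lambda$ be the family of advanced responses to $f$ along $u^\lambda$, so that $v^0=v$. By Statement 6.3, $\int\gamma^\lambda(\zeta^\lambda,v^\lambda)\,dt=0$. Hence
\begin{equation}\label{three}
\int\dot\gamma(\zeta,v)\,dt+\int\gamma(\zeta,\dot v)\,dt+\int\gamma(\dot a,v)\,dt=0 .
\end{equation}

Outside $S_1$ the function $\dot u$ is flat, and outside $S_2$ the function $v$ is flat. The sources are flat at all times. So the first term of (\ref{three}) vanishes. For the same reason, differentiating the equation and the boundary conditions for $v^\lambda$ shows that the Taylor series of $\dot v$ lies in $\cal B$. It is advanced, so the second term vanishes by (\ref{ann}).

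On $S_2$ we have $\dot a=[b,a]$ near $x=0$, by (\ref{adot}). Thus $\int\gamma([b,a],v)\,dt=0$ for all $v\in{\cal B}(S_2)$, and $[b,a]\in\lag$. \hfill$\Box$

\section{The Poisson structure on an interval}

Assume (ii). Fix a field $u_*$ and Lagrangian subalgebras $\lag_0,\lag_1$ of the algebra $\kk=\ker I$ at $u_*$. Fix an integer $q$, and then $k\ge k_0$, so that $q$ and $k-q$ exceed the finitely many integers $c$ occurring below. Thus $q$ and $k_0$ depend only on $I$. Put
\[
V=H^k_0,\qquad {\cal M}=\{\hbox{fields }u:\ u-u_*\in V\}.
\]

If a function $\eta$ agrees to order $q$ with an element of $\kk$ at the end $e\in\{0,1\}$, we denote this element by $\eta|_e$. It is unique by Statement 2.1(c). Let $\cal D$ be the linear space of functions with $\eta|_0\in\lag_0$ and $\eta|_1\in\lag_1$. Our boundary conditions are
\begin{equation}\label{bc}
u\in{\cal M},\qquad E(h)\in{\cal D}.
\end{equation}

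\medskip\noindent
{\bf Statement 7.1} {\it Let $u\in\cal M$.

{\rm (a)} For $\xi,\eta,\zeta\in\cal D$ we have $\ip{\xi}{I\eta}=-\ip{\eta}{I\xi}$, and identity {\rm (\ref{jac})} holds.

{\rm (b)} If $I\xi,I\eta\in V$, then $\xi|_e$ and $\eta|_e$ exist, and $\Gamma(\xi,\eta)|_e=[\xi|_e,\eta|_e]$.}

\medskip\noindent
{\it Proof.} (a) The boundary terms $B(\xi|_e,\eta|_e)$ vanish because $\lag_e$ is isotropic. Next, pair (\ref{j1}) with $\zeta$ and move $I$ onto $\zeta$. The boundary terms are $B(\zeta|_e,[\xi|_e,\eta|_e])$, and they vanish because $\lag_e$ is an isotropic subalgebra. The functions $I\xi,I\eta,I\zeta$ vanish to order $q-c$ at the ends, so each may be used as $w$ in (\ref{BG}). This gives (\ref{jac}).

(b) The coefficients of $I$ and $\Gamma$ at $u$ and at $u_*$ agree to order $k-c$ at the ends. By Statement 2.1(c), $\xi$ and $\eta$ agree there with elements of $\kk$ to order $k-c$. Then $\Gamma(\xi,\eta)$ agrees with their bracket to order $q$. \hfill$\Box$

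\medskip
Following \cite{RT,BH}, call a local functional $F=\int f\,dx$ {\it admissible} if, everywhere on $\cal M$,
\[
E(f)\in{\cal D},\qquad IE(f)\in V,\qquad F'(w)=\ip{E(f)}{w}\quad\hbox{for smooth }w\in V.
\]
For example, $F$ is admissible if $f$ is flat at the ends.

\medskip\noindent
{\bf Statement 7.2} {\it The admissible functionals form a Lie algebra under the bracket $\{F,G\}=\ip{E(f)}{IE(g)}$.}

\medskip\noindent
{\it Proof.} Put $\xi=E(f)$ and $\eta=E(g)$. The operators $\xi'$ and $\eta'$ map smooth elements of $V$ to $\cal D$, and they are symmetric on such elements. By Statement 7.1(a) the bracket is antisymmetric, and $\{F,G\}'(w)=\ip{\mu}{w}$ with
\[
\mu=\xi'(I\eta)-\eta'(I\xi)+\Gamma(\xi,\eta).
\]
Statement 7.1(b) gives $\mu\in\cal D$. By (\ref{j1}), $I\mu=(I\xi)'(I\eta)-(I\eta)'(I\xi)$, which lies in $V$. So $\{F,G\}$ is admissible. In the Jacobi identity the terms with second variations cancel by symmetry, and what remains is (\ref{jac}). \hfill$\Box$

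\medskip\noindent
{\bf Statement 7.3} {\it Let $u$ solve {\rm (\ref{eq})} and {\rm (\ref{bc})}. Let $v$ be a response to $f$ such that $v(t_0)=I\eta^0$ for some $\eta^0\in\cal D$. Then $v=I\eta$, where $\eta(t)\in\cal D$ for all $t$ and $\eta(t_0)=\eta^0$. For every response $w$ to a source $\tilde f$,}
\begin{equation}\label{flow}
\frac{d}{dt}\ip{\eta}{w}=\ip{f}{w}-\ip{\tilde f}{v}.
\end{equation}

\noindent
{\it Proof.} Choose a smooth $\eta$ with $I\eta=v$ and $\eta(t_0)=\eta^0$. By (\ref{int}), $Q\eta-f\in\ker I$. On sections of the kernel $Q$ is the ordinary differential operator of (\ref{tr}). So, adding such a section, we can arrange that $Q\eta=f$, that is,
\[
\eta_t=Lv+f+\Gamma(\xi,\eta).
\]
Both $I\xi=u_t$ and $I\eta=v$ lie in $V$, and $Lv+f\in\cal D$. Statement 7.1(b) gives
\[
\frac{d}{dt}\,\eta|_e=[\xi|_e,\eta|_e]\pmod{\lag_e}.
\]
Since $\xi|_e\in\lag_e$, this is a homogeneous linear equation in $\kk/\lag_e$. Hence $\eta$ stays in $\cal D$.

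Finally, $w_t=I(Lw+\tilde f)+I'(w)\xi$. In the derivative of $\ip{\eta}{w}$ the terms containing $\xi$ cancel by (\ref{BG}). By Statement 7.1(a) the rest equals $\ip{Lv+f}{w}-\ip{v}{Lw+\tilde f}$. Since $L$ is symmetric on $V$, this gives (\ref{flow}). \hfill$\Box$

\medskip
For $f=\tilde f=0$, formula (\ref{flow}) says that $\eta(t)$ is the covector carried along by the flow. The tangent map of the flow sends $I\eta(t_0)$ to $I\eta(t)$, so the flow is Poisson. For retarded $v$, $\eta^0=0$ and advanced $w$, integration of (\ref{flow}) gives the reciprocity relation (\ref{rec}).

\section{Solution of the Hamiltonian equations}

Let $h$ be strongly elliptic of order $k$. An initial field is {\it compatible} if the formal power series in $t$ which solves $u_t=IE(h)$ with this initial value satisfies (\ref{bc}). Sources can be included in $h$.

\medskip\noindent
{\bf Theorem 8.1} {\it For compatible initial data, the equation $u_t=IE(h)$ with the boundary conditions {\rm (\ref{bc})} has a unique smooth solution on some interval $|t|\le\tau$. The solution depends smoothly on any parameters in the data and in $h$. The same $\tau$ serves for all compatible data and densities that are close to the given ones in a $C^r$ norm, for some finite $r$.}

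\medskip
As in \cite{DH}, we estimate time derivatives by an energy and recover space derivatives from the equation. The difficulty is that $I$ depends on the field. Differentiating it produces terms of higher order than the energy controls, and these terms do not satisfy the boundary conditions. The Jacobi identity will reduce all of them to one antisymmetric form, which is treated in the next Statement.

\medskip\noindent
{\bf Statement 8.2} {\it Let $u(t)$ be a smooth path in $\cal M$ and put $I_t=I'(u_t)$. There is a symmetric bilinear form $\Sigma$, depending on $t$, such that for all smooth $\zeta,\eta$
\begin{gather*}
|\ip{\zeta}{I_t\eta}-\Sigma(\zeta,\eta)|\le C\|\zeta\|_{-k}\bigl(\|I\eta\|_k+\|\eta\|_c\bigr),\\
|\Sigma(\eta,\eta)|+|\Sigma_t(\eta,\eta)|\le C\|\eta\|_c^2 .
\end{gather*}
For given $k$, the constant $C$ depends only on bounds for finitely many derivatives of $u$ and on a compact subset of $\cal O$ containing its jets.}

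\medskip\noindent
{\it Proof.} First suppose that all $n_i\ge0$ in (\ref{reg}), so that $\ord I^{-1}\le0$. We have $I_t=U_tU^{-1}I+IW^{-1}W_t$. Averaging with the adjoint of this identity gives
\[
I_t=ZI-(ZI)^*,\qquad Z=\tfrac12\bigl(U_tU^{-1}+(W^{-1}W_t)^*\bigr),\qquad\ord Z\le0 .
\]
Put $K=(ZI)_+$. Then $I_t=K-K^*$ and $\ord KI^{-1}\le0$. By Statement 2.1(d),
\begin{equation}\label{K}
\|K\eta\|_k+\|\eta\|_k\le C\bigl(\|I\eta\|_k+\|\eta\|_c\bigr).
\end{equation}
The coefficients of $K$ are linear in $u_t,\dots,D^cu_t$, so they vanish to order $k-c$ at the ends. Hence $\ip{\zeta}{I_t\eta}=\ip{\zeta}{K\eta}-\ip{\eta}{K\zeta}$.

The function $K\eta$ need not lie in $V$. We correct $K$ by a symmetric operator, which does not affect the last formula. Let $\eta_j$ be the Taylor coefficients of $\eta$ at $x=0$. Since $k-c\ge\ord K$,
\[
K\eta=\sum_{0\le j\le i<k}A_{ij}\eta_j\,x^i+O(x^k)
\]
with matrices $A_{ij}(t)$. Fix $i,j$ and put $d=i-j$. With $\chi$ as in Section 6 and $\psi\in C_0^\infty(\R)$, define
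\[
(Y\eta)(x)=\chi(x)\,x^d\int\psi(s)\,e^{(d+1)s/2}(\chi\eta)(e^sx)\,ds .
\]
This operator is bounded on $L^2$ and on $H^k$. Its adjoint is given by the same formula with $\psi(-s)$ in place of $\psi(s)$. Near $x=0$,
\[
Yx^l=\hat\psi(\mu_l)x^{l+d},\qquad Y^*x^l=\hat\psi(-\mu_l)x^{l+d},
\]
where $\mu_l=l+(d+1)/2$ and $\hat\psi(\mu)=\int\psi(s)e^{\mu s}ds$.

The $2k$ numbers $\pm\mu_l$, $0\le l<k$, are distinct. So we can choose $\psi$ such that $\hat\psi$ equals 1 at $\mu_j$ and 0 at the others. The symmetric operator $A_{ij}Y+A_{ij}^TY^*$ then sends $\eta$ to $A_{ij}\eta_jx^i+O(x^k)$. Subtract all these operators from $K$, and do the same at $x=1$. The resulting operator $\tilde K$ takes values in $V$ and still obeys (\ref{K}). Moreover,
\[
\ip{\zeta}{I_t\eta}=2\ip{\zeta}{\tilde K\eta}+\Sigma(\zeta,\eta),\qquad
\Sigma(\zeta,\eta)=-\ip{\zeta}{\tilde K\eta}-\ip{\eta}{\tilde K\zeta}.
\]
This proves both estimates. The Jacobi identity has not been used.

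In general, choose $\nu$ with $n_i+2\nu\ge0$ for all $i$. The operator $\tilde I=(-D)^\nu ID^\nu$ is skew-adjoint and regular, with exponents $n_i+2\nu$. Fix $\rho\in C_0^\infty(0,1)$ with integral 1, and let $J\zeta$ be the primitive of $\zeta$ with $\int\rho J\zeta\,dx=0$. For $w\in H^j_0$,
\[
\ip{J\zeta}{w}=-\Bigl\langle\zeta,\int_0^x\Bigl(w-\rho\int_0^1w\Bigr)\Bigr\rangle ,
\]
and the last primitive lies in $H^{j+1}_0$. So $\|J^\nu\zeta\|_{\nu-k}\le C\|\zeta\|_{-k}$. We also have $\ip{\zeta}{I_t\eta}=\ip{J^\nu\zeta}{\tilde I_tJ^\nu\eta}$ and $\|\tilde IJ^\nu\eta\|_{k-\nu}\le\|I\eta\|_k$. It remains to apply the first case to $\tilde I$, with $k-\nu$ in place of $k$. \hfill$\Box$

\medskip\noindent
{\it Proof of Theorem 8.1.} Replacing $I$ by $-I$ reverses time, so we consider $t\ge0$.

\smallskip
{\it Step 1. Regularization.} Let $\tilde u$ be a smooth function whose Taylor series in $t$ is the formal solution. Put $R=(-1)^kD^{2k}$, and for $\varepsilon>0$ consider
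\begin{equation}\label{eps}
u_t=I\xi,\qquad \xi=E(h)+\varepsilon R(u_t-\tilde u_t),\qquad u-u_*\in V,\quad\xi\in{\cal D}.
\end{equation}
We first solve these relations for $w=u_t$, given $u\in H^s$ with $s$ large. The proofs of Statements 2.1 and 7.1 apply to functions of this finite smoothness. For $w\in H^s\cap V$, the solutions of $I\xi=w$ are parametrized by $a=\xi|_0\in\kk$. They are found from the monic equation $AI\xi=Aw$, so $\xi\in H^{s-c}$ depends smoothly on $(u,w,a)$. We have to invert the linear map
\[
(H^s\cap V)\times\lag_0\to H^{s-2k}\times\kk/\lag_1,\qquad
(w,a)\mapsto(\xi-\varepsilon Rw,\ \xi|_1).
\]
It is a compact perturbation of $(w,a)\mapsto(-\varepsilon Rw,0)$. Since $R:H^s\cap V\to H^{s-2k}$ is invertible and $\dim\lag_0=\dim\kk/\lag_1$, its index is zero. On its kernel $0=\ip{\xi}{I\xi}=\varepsilon\|D^kw\|_0^2$, so $w=0$ and $\xi=0$. Hence it is invertible.

Thus (\ref{eps}) is an ordinary differential equation for $u$ in $H^s$ with a smooth right side. Its second relation gives $\|u_t\|_{s+1}\le C(1+\|u\|_{s+1})$ on compact subsets of $H^s$. So the solution is smooth for as long as it exists in $H^s$. By compatibility, the formal solution of the original problem also solves (\ref{eps}) formally. Therefore all derivatives of $u$ and $\xi$ at $t=0$ are independent of $\varepsilon$.

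\smallskip
{\it Step 2. Norms.} Fix $c_0=\max(1,\ord I^{-1})$. Give $\partial_t^iD^ju$ the weight $ik+j$, and $\partial_t^iD^j\xi$ the weight $(i+1)k+j+c_0$. Let $N_n(t)$ be the sum of the norms in $L^\infty([0,t];L^2)$ of all derivatives of weight at most $(n+1)k$, except $\partial_t^{n+1}u$. Let $N_n^-$ be the part of this sum with weights less than $(n+1)k$. Then
\begin{equation}\label{low}
N_{n-1}(t)\le N_{n-1}(0)+\int_0^tN_n\,dt .
\end{equation}

Let $n\ge n_0$, where $n_0$ is large, and put
\[
v=\partial_t^nu\in V,\qquad \eta=\partial_t^{n-1}\xi\in{\cal D}.
\]
In Steps 2--4 the constants may depend on $n$, on $N_n(0)$, on a bound for $N_{n-1}$, and on a compact set containing the $k$-jets of $u$. They do not depend on $\varepsilon$, which is taken small in terms of these quantities and of $\tilde u$. In particular, the terms containing $\tilde u$ are bounded by 1.

Every expression below is a sum of products of derivatives of $u$ and $\xi$ with smooth coefficients. For large $n$, all factors of a product except one have weight less than $nk$, so they are bounded pointwise. It is therefore enough to follow the factor of largest weight.

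For every $\delta>0$ we have, once $\varepsilon$ is small enough,
\begin{equation}\label{sub}
N_n^-\le\delta N_n+C_\delta .
\end{equation}
To see this, apply the inequality $\|z\|_{s-1}\le\delta\|z\|_s+C_\delta\|z\|_{-k}$ to each time derivative $z$ of $u$ and $\xi$. The last norm is bounded by $N_{n-1}$, except for $z=\eta$ and $z=v$. For these, (\ref{eps}) gives $\|\eta\|_{-k}\le C(1+\varepsilon N_n)$ and $\|v\|_0\le C(1+\|\eta\|_c)$. Treating first $\eta$ and then $v$, we obtain (\ref{sub}).

\smallskip
{\it Step 3. Space derivatives.} Apply $\partial_t^iD^j$, with $ik+j=(n-1)k$, to the second relation in (\ref{eps}). For $z=\partial_t^iD^{j+2k}u$ we get
\[
\varepsilon z_t+\frac{\partial^2h}{\partial(D^ku)^2}\,z=f,\qquad\|f\|_0\le C(1+N_n^-).
\]
The matrix is positive definite. Pairing with $z$ therefore gives $\|z(t)\|_0\le\|z(0)\|_0+C\sup\|f\|_0$, uniformly in $\varepsilon$. This bounds all derivatives of $u$ of top weight in $N_n$, except $D^kv$.

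By Statement 2.1(a), $D^p\xi$ equals $Au_t$ plus lower derivatives of $\xi$, where $\ord A\le p+c_0$. Differentiating this identity bounds the derivatives of $\xi$ of top weight by those of $u$ and by $C(1+N_n^-)$. Using (\ref{sub}) we conclude that
\begin{equation}\label{top}
N_n(t)\le C\Bigl(1+\sup_{[0,t]}\|v\|_k\Bigr).
\end{equation}

\smallskip
{\it Step 4. Energy.} Differentiating (\ref{eps}) in time gives
\begin{align}
v&=I\eta+f_0,\label{e0}\\
v_t&=I\eta_t+I'(I\eta)\xi+nI_t\eta+f_1,\label{e1}\\
\eta_t&=Lv+\varepsilon Rv_t+f_2 .\label{e2}
\end{align}
In (\ref{e1}) we have substituted (\ref{e0}) into $I'(v)\xi$. The factors in $f_0$ and $f_1$ have weight at most $(n-1)k+c$. Also, $f_2=\sum_{j\le k}D^jF_j$, where the $F_j$ involve the unknowns only through $\partial_t^iD^lu$ with $i<n$ and $l\le k$. Hence
\begin{gather*}
\|f_1\|_0+\|f_2\|_{-k}\le C,\\
\|I\eta\|_k+\|\eta\|_c+\|\partial_tf_1\|_0+\|\partial_tf_2\|_{-k}\le C(1+N_n),\\
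\|\eta_t\|_{-k}\le C\bigl(1+N_n+\varepsilon\|D^kv_t\|_0\bigr).
\end{gather*}

Put $\beta(\zeta,\eta)=\ip{\zeta}{I'(I\eta)\xi}$. By Statement 7.1(a), the Jacobi identity holds on $\cal D$ without boundary terms. Since $I\xi=u_t$, it reads
\[
\beta(\zeta,\eta)-\beta(\eta,\zeta)=\ip{\zeta}{I_t\eta},\qquad\zeta,\eta\in{\cal D}.
\]
Let $\beta_s$ be the symmetric part of $\beta$. We compute $\ip{\eta_t}{v_t}$ from (\ref{e2}) and from (\ref{e1}). As $\ip{\eta_t}{I\eta_t}=0$, the result is
\begin{multline*}
\ip{Lv}{v_t}+\varepsilon\|D^kv_t\|_0^2+\ip{f_2}{v_t}\\
=\beta_s(\eta_t,\eta)+(n+\tfrac12)\ip{\eta_t}{I_t\eta}+\ip{\eta_t}{f_1}.
\end{multline*}
With $\Sigma$ from Statement 8.2, define
\[
{\cal E}=\tfrac12\ip{Lv}{v}+\ip{f_2}{v}-\tfrac12\beta_s(\eta,\eta)
-\tfrac12(n+\tfrac12)\Sigma(\eta,\eta)-\ip{\eta}{f_1}.
\]
The last identity and the preceding bounds give
\[
{\cal E}_t+\varepsilon\|D^kv_t\|_0^2\le C(1+N_n)\bigl(1+N_n+\varepsilon\|D^kv_t\|_0\bigr),
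\]
and so ${\cal E}_t\le C(1+N_n)^2$. By strong ellipticity, $\|v\|_k^2\le C{\cal E}+C(1+N_n^-)^2$. Combining this with (\ref{sub}) and (\ref{top}), we obtain
\begin{equation}\label{gron}
N_n(t)^2\le C\Bigl(1+\int_0^tN_n^2\,dt\Bigr).
\end{equation}

\smallskip
{\it Step 5. Existence.} Take $n=n_0$ and $t\le1$. Suppose that $N_{n-1}\le N_{n-1}(0)+1$ and that the $k$-jets of $u$ stay in a fixed compact neighbourhood of the initial ones. Then (\ref{gron}) bounds $N_n$. By (\ref{low}), both suppositions persist for a time $\tau$ independent of $\varepsilon$. During this time the solution stays in a compact subset of $H^s$, so it exists on $[0,\tau]$. The constants which determine $\tau$ involve only finitely many derivatives of the data and of $h$.

By induction on $n$, (\ref{gron}) bounds every $N_n(\tau)$ as $\varepsilon\to0$. A subsequence therefore converges in $C^\infty$ to a solution.

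\smallskip
{\it Step 6. Parameters and uniqueness.} Let $\varepsilon\ge0$. Along a solution of (\ref{eps}) consider the linear system
\begin{equation}\label{lin}
y_t=I\zeta+I'(y)\xi+F,\qquad\zeta=Ly+\varepsilon Ry_t+G,\qquad y\in V,\quad\zeta\in{\cal D}.
\end{equation}
The functions $v=\partial_t^ny$ and $\eta=\partial_t^{n-1}\zeta$ satisfy (\ref{e0})--(\ref{e2}), with remainders of the same weights. So Steps 2--4 apply to $(y,\zeta)$. The constants now depend only on the background, and by linearity each additive constant is multiplied by $N_{n-1}+\|(F,G)\|_{C^r}$, for some $r=r(n)$. Using (\ref{low}) and Gronwall's inequality we get
\begin{equation}\label{linest}
N_n[y,\zeta](t)\le C\Bigl(N_n[y,\zeta](0)+\|(F,G)\|_{C^r([0,1]\times[0,t])}\Bigr).
\end{equation}

If there are parameters, choose $\tilde u$ smooth in them. Each derivative of the solution of (\ref{eps}) with respect to the parameters satisfies (\ref{lin}), with $F$ and $G$ built from lower derivatives. By induction, all these derivatives stay bounded as $\varepsilon\to0$. So the limit is smooth in the parameters.

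Finally, let $(y,\zeta)$ be the difference of two smooth solutions with $\varepsilon=0$ and the same data. It vanishes to infinite order at $t=0$, and it satisfies (\ref{lin}) with quadratic remainders $F,G$. By the equations, every space-time derivative of $F$ and $G$ is bounded for small $t$ by $C\|y\|_s^2$, for some $s$. Moreover, $\|y\|_s^2\le C\|y\|_0\|y\|_{2s}\le C\|y\|_0$. We apply this to one more time derivative of $F,G$ and integrate. Then (\ref{linest}) gives $\|y(t)\|_0\le C\int_0^t\|y\|_0\,dt$. So $y=0$ for small $t$, and by continuation on the whole common interval. \hfill$\Box$

\medskip
We can now finish the proof of Theorem 5.2. We have $X'=IL+I'(\cdot)\xi$, where $(IL)^{-1}$ has order at most $c-2k$ and the second term has order at most $c$. So $X'$ has an inverse of negative order, and the boundary is noncharacteristic.

Let $h$ be independent of $t$. The expression $E(h)$ is affine in $D^{2k}u$ with an invertible coefficient. So we can change the higher derivatives of $u_*$ at the ends to make $E(h)$ flat there. This gives compatible data.

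Since $\tau$ is locally uniform, finitely many applications of Theorem 8.1 show that a solution on a compact time interval persists under small sources, in both directions of time. This gives Definition 5.1(a). Differentiation with respect to the strength of a second source gives (b), and (c) was proved in Section 7. This completes the proof of (iv).

\section{Examples}

For an operator with constant coefficients $\Gamma=0$, and the anomaly reduces to the signature of $B$. This is the familiar condition for the existence of skew-adjoint boundary conditions. We now consider field-dependent operators.

\medskip\noindent
{\it Example 9.1}

The second structure of the KdV equation, in the normalization of \cite{S2}, is
\[
I=D^3+\tfrac23uD+\tfrac13u_x .
\]
For it,
\[
\Gamma(\xi,\eta)=\tfrac13(\xi\eta_x-\eta\xi_x),\qquad
B(\xi,\eta)=\xi\eta_{xx}+\eta\xi_{xx}-\xi_x\eta_x+\tfrac23u\xi\eta .
\]
At $u=0$ the kernel is spanned by $1,x,x^2$, and it is isomorphic to $\mathfrak{sl}(2,\R)$. The Cartan form $B([a_1,a_2],a_3)$ is one third of the Wronskian of $a_1,a_2,a_3$. This identifies the boundary term $\frac13\xi\wedge D\xi\wedge D^2\xi$ found in Example 8.1 of \cite{S2}.

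The span of $1$ and $x$ is a coisotropic subalgebra, and $B(x,x)=-1$. So the anomaly is a negative line. For the first structure $D$ it is a positive line. By Theorem 5.2, no local conditions imposed separately at the two ends make the KdV equation Hamiltonian for either structure.

On the other hand, $I$ and $-D$ have the same anomaly, so they can be joined by Theorem 5.3. The folded operator is $I\oplus D$, and at $u_*=0$ a Lagrangian subalgebra is spanned by $(1,0)$ and $(x,1)$.

\medskip\noindent
{\it Example 9.2}

For a metric Lie algebra $\mathfrak g$, the current algebra $I\eta=\eta_x+[u,\eta]$ has $\kk\cong\mathfrak g$. So every core listed in Theorem 4.1 occurs as an anomaly.

In particular, take fields $u,w$ with values in $\R^3$, real constants $\alpha,\beta$, and
\[
I=(D+\alpha\,u\times{})\oplus(-D+\beta\,w\times{}),\qquad h=\tfrac12(|u|^2+|w|^2).
\]
The equations are $u_t=u_x$ and $w_t=-w_x$. With $u=w$ at the ends they are well posed in both directions of time and conserve energy. The signature of $B$ is zero. Nevertheless, the anomaly vanishes only when $|\alpha|=|\beta|$. Otherwise no local boundary condition is Hamiltonian, for this $h$ or for any other with a noncharacteristic boundary. This obstruction cannot be detected by counting incoming and outgoing waves.

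\section{Conclusion}

A regular local Poisson bracket in one dimension supports a Hamiltonian dynamics with boundary exactly when the core of its kernel is zero. The same invariant decides which brackets can be joined. The Lagrangian subalgebra is forced by the antisymmetry of the Peierls bracket. It then removes the boundary term from the Jacobi identity, and this is what closes the energy estimate.

The obstruction applies to Hamiltonians of every order, but we have proved existence only for $k\ge k_0(I)$. It remains open which Hamiltonians of low order admit Hamiltonian boundary conditions when the anomaly vanishes. We have also not treated degenerate operators, several space dimensions, or the equations generated by the brackets of \cite{S1,S2} with completely free boundary values.

\end{document}
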